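\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\let\phi=\varphi
\let\rho=\varrho
\let\theta=\vartheta
\newcommand{\lra}{\longrightarrow}
\newcommand{\str}{\blacktriangleleft}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ccS}{\mathscr S}
\newcommand{\ccT}{\mathscr T}

\begin{document}

\title{A short proof of the Ramsey theorem for Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhat, Ne\v{s}et\v{r}il, Reiher, and R\"odl proved that ordered Steiner systems form a
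Ramsey class with respect to strongly induced subsystems. We give a short proof that
assumes only the theorems of Ramsey and of Hales and Jewett. Its main ingredient is a
fact about words: the Hales--Jewett theorem holds for a family of lines whose sets of
moving coordinates form an antichain. When only these lines are used, the standard
partite amalgamation turns Steiner systems into Steiner systems.

We also include the deduction of the Ramsey properties of the three related classes, in
which the order is dropped or all induced subsystems are allowed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Structural Ramsey theory}

Structural Ramsey theory grew out of attempts to extend the following theorem of
Ramsey~\cite{Ramsey} from plain sets to sets with additional structure. We write
$[M]=\{1,\dots,M\}$, and a \emph{$c$-colouring} is a map into $[c]$.

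\begin{thm}[Ramsey]\label{thm:ramsey}
Given integers $k,m\ge 0$ and $c\ge 1$, there is an integer $M$ such that every
$c$-colouring of the $k$-subsets of $[M]$ is constant on the $k$-subsets of some
$m$-subset of $[M]$. In symbols, $M\lra(m)^k_c$.
\end{thm}

The extensions in question have a common form.

\begin{dfn}
Consider a class of finite objects with notions of isomorphism and of subobject. A
\emph{copy} of $F$ in $H$ is a subobject of $H$ isomorphic to $F$. We write
$H\lra(G)^F_c$ if for every $c$-colouring of the copies of $F$ in $H$ there is a copy
of $G$ in $H$ in which all copies of $F$ have the same colour. The class has the
\emph{$F$-Ramsey property} if it contains such an $H$ for each of its members $G$ and
each $c$. It is a \emph{Ramsey class} if this holds for all its members $F$.
\end{dfn}

Hypergraphs provide the basic example. An \emph{$r$-graph} $G$ consists of a finite set
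$V(G)$ of $v_G$ vertices and a set $E(G)$ of $r$-subsets of $V(G)$, called edges. It is
\emph{ordered} if $V(G)$ carries a linear order, which isomorphisms then have to
preserve and subobjects inherit. The next result is due to Abramson and
Harrington~\cite{AH} and, independently, to Ne\v{s}et\v{r}il and R\"odl~\cite{NR77}.

\begin{thm}\label{thm:hyper}
Ordered $r$-graphs, with induced subhypergraphs as subobjects, form a Ramsey class.
\end{thm}

For further examples, and for the link with topological dynamics found by Kechris,
Pestov, and Todorcevic~\cite{KPT}, see the survey of Hubi\v{c}ka and
Kone\v{c}n\'y~\cite{HK}.

\subsection{Steiner systems}

Fix integers $r\ge t\ge 2$. A \emph{Steiner $(r,t)$-system}, or just \emph{Steiner
system}, is an $r$-graph in which distinct edges have fewer than $t$ common vertices.
Ne\v{s}et\v{r}il and R\"odl~\cite{NR87} proved the induced Ramsey theorem for colourings
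of the edges of such systems. In order to colour arbitrary subsystems, Bhat,
Ne\v{s}et\v{r}il, Reiher, and R\"odl~\cite{BNRR} introduced a more restrictive notion
of subobject.

\begin{dfn}
An induced subsystem $G$ of a Steiner system $H$ is \emph{strongly induced} if every
edge of $H$ with at least $t$ vertices in $V(G)$ is an edge of $G$. The class of ordered
Steiner systems, with strongly induced subsystems as subobjects, is denoted
by~$\ccS^\str_<(r,t)$.
\end{dfn}

Our aim is a short proof of their main result.

\begin{thm}[Bhat, Ne\v{s}et\v{r}il, Reiher, and R\"odl]\label{thm:main}
For all $r\ge t\ge 2$, the class $\ccS^\str_<(r,t)$ is a Ramsey class.
\end{thm}

The proof in~\cite{BNRR} starts from a hypergraph supplied by Theorem~\ref{thm:hyper}
and applies two partite constructions to it, one nested in the other. Both carry systems
of distinguished copies whose properties have to be maintained at every step.
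Theorem~\ref{thm:main} also follows from the general results of Hubi\v{c}ka and
Ne\v{s}et\v{r}il~\cite{HN} on structures with closures; see~\cite{EHN,HNdesigns} for
such deductions. These results, too, rest on the relational Ramsey theorem and on nested
partite constructions. The appendix of~\cite{HK} gives a recent account of the method.

The proof below does not use Theorem~\ref{thm:hyper}, which it reproves as the case
$t=r$. It applies one partite construction to hypergraphs, starting from
Theorem~\ref{thm:ramsey}, and the only property it maintains is that of being a Steiner
system. The inner construction of the earlier proofs is replaced by
Proposition~\ref{prop:anti}, a statement about words with a half-page inductive proof.

Three more classes are studied in~\cite{BNRR}. Forgetting the order gives
$\ccS^\str(r,t)$, and admitting all induced subsystems as subobjects gives
$\ccS_<(r,t)$ and $\ccS(r,t)$. The two classes with the superscript $\str$ are called
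\emph{strong}, and the other two \emph{weak}. A Steiner system is \emph{homogeneous} if
all permutations of its vertices are automorphisms, and \emph{complete} if each $t$-set
of its vertices lies in an edge. The second main result of~\cite{BNRR} is the following.

\begin{thm}[Bhat, Ne\v{s}et\v{r}il, Reiher, and R\"odl]\label{thm:four}
Let $\ccT$ be one of these four classes and let $F\in\ccT$. Then $\ccT$ has the
$F$-Ramsey property if and only if
\begin{enumerate}
\item[(i)] $\ccT$ is ordered or $F$ is homogeneous, and
\item[(ii)] $\ccT$ is strong, or $t=r$, or $F$ is complete.
\end{enumerate}
\end{thm}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and deduce
Theorem~\ref{thm:four} from it in Section~\ref{sec:other}.

\section{Why do incomparable lines suffice?}\label{sec:proof}

\subsection{Overview}

The frame of the argument is the partite construction of Ne\v{s}et\v{r}il and
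R\"odl~\cite{NR81}, in the version based on the Hales--Jewett
theorem~\cite{NR82,NR89}. The vertices of a Steiner system $P$ are split into classes,
and the copies of $F$ lying across $v_F$ chosen classes serve as the letters of an
alphabet. Every word gives a new copy of $F$, every combinatorial line gives a copy
of~$P$, and the union of these copies of $P$ is the next system in the construction.

The obstacle, pointed out in~\cite{BNRR}, is that the union may fail to be a Steiner
system. Suppose, for instance, that two letters $q\ne q'$ have the same vertices in $t$
of the chosen classes, and that an edge $e$ meets these $t$ classes as well as a class
that was not chosen. The copies of $P$ given by the lines $(*,q)$ and $(*,q')$ coincide
in those $t$ classes, so they contain two different copies of $e$ with $t$ common
vertices.

These two lines move in the same coordinate. Suppose instead that each of two lines
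moves in some coordinate where the other is constant. Then the intersection of the two
copies of $P$ lies, on either side, within a single copy of $F$. This is harmless,
because copies of $F$ are strongly induced. So it is enough to prove the Hales--Jewett
theorem for a family of lines that are pairwise incomparable in this sense.

We do this by an induction of partite type on words. It takes the place of the clean
partite lemma of~\cite{BNRR}, from which we borrow the idea of running a partite
construction over a Hales--Jewett cube. Partite constructions inside such cubes appear
in the work of Frankl, Graham, and R\"odl~\cite{FGR}, of Pr\"omel and Voigt~\cite{PV},
and of Reiher, R\"odl, and Sales~\cite{RRS}. The sparse Hales--Jewett theorems
of~\cite{PV,Rodl,RRS} exclude short cycles and related configurations of lines. We have
not found the antichain version, or its use in a partite lemma, in the literature.

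The number of colours $c$ is fixed for the rest of this section.

\subsection{The Hales--Jewett theorem}

Let $A$ be a finite nonempty alphabet and put $A_*=A\cup\{*\}$, where $*$ is a new
symbol. A \emph{line} of length $n$ over $A$ is a word $w=w_1\dots w_n\in A_*^n$ with at
least one star. For $a\in A$ we obtain $w(a)\in A^n$ by replacing every star with~$a$.
The line $w$ is \emph{monochromatic} under a colouring of $A^n$ if all the words $w(a)$
have the same colour. We use the theorem of Hales and Jewett~\cite{HJ} in its basic form.

\begin{thm}[Hales--Jewett]\label{thm:HJ}
For every finite nonempty alphabet $A$ there is an integer $n=n(A,c)\ge1$ such that every
$c$-colouring of $A^n$ has a monochromatic line.
\end{thm}

\subsection{Antichains of lines}

A set $\cL$ of lines of the same length is an \emph{antichain} if for every ordered pair
of distinct $w,w'\in\cL$ there is a position $h$ with $w_h=*$ and $w'_h\ne *$.

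\begin{prop}\label{prop:anti}
For every finite nonempty alphabet $A$ there are an integer $N$ and an antichain $\cL$
of lines of length $N$ such that every $c$-colouring of $A^N$ has a monochromatic line
belonging to $\cL$.
\end{prop}

\begin{proof}
We write concatenation as a product, so that $u^i$ consists of $i$ copies of the
word~$u$. Let $n=n(A,c)$. The \emph{head} of a longer word is formed by its first $n$
symbols, and the \emph{fibre} of $p\in A^n$ in $A^N$ is the set of words with head $p$.
For $S\subseteq A^n$, call an antichain $\cL$ of lines of length $N>n$ \emph{$S$-good} if
\begin{enumerate}
\item[(a)] the head of every line in $\cL$ contains a star, and
\item[(b)] every $c$-colouring of $A^N$ that is constant on the fibre of each $p\in S$
has a monochromatic line in $\cL$.
\end{enumerate}
We want a $\varnothing$-good antichain.

Let $\ell_1,\dots,\ell_s$ be all lines of length $n$ and fix $a\in A$. The lines
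$\ell_i\,a^{i-1}{*}\,a^{s-i}$ with $i\in[s]$ form an antichain, and it is $A^n$-good by
the choice of $n$. It therefore suffices to turn an $S$-good antichain $\cL$ into an
$(S\setminus\{p\})$-good one, for any given $p\in S$.

Let the lines in $\cL$ have length $n+d$, and let $\lambda_1,\dots,\lambda_m$ be all
lines of length $n'=n(A^d,c)$ over the alphabet $A^d$. For $u\in A_*^d$, writing $u$ in
place of each star of $\lambda_i$ gives a word $\lambda_i(u)\in A_*^{dn'}$. Put
$N'=n+dn'+mn$ and define $\eta_i\colon A_*^{n+d}\to A_*^{N'}$ by
\[
	\eta_i(y\,u)=y\;\lambda_i(u)\;p^{\,i-1}\,y\,p^{\,m-i}
	\qquad\text{for } y\in A_*^n \text{ and } u\in A_*^d\,.
\]
The last $m$ blocks of length $n$ record the index $i$, except when $y=p$. Each $\eta_i$
preserves heads and commutes with replacing the stars by a letter of $A$. We show that
\[
	\cL'=\{\eta_i(w)\colon i\in[m],\ w\in\cL\}
\]
is an $(S\setminus\{p\})$-good antichain. It inherits (a) from $\cL$.

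Consider distinct lines $\eta_i(w)$ and $\eta_j(w')$ in $\cL'$. If $i\ne j$, look at the
$i$-th of the last $m$ blocks. In $\eta_i(w)$ it is the head of $w$, which contains a
star, while in $\eta_j(w')$ it is $p$, which does not. If $i=j$, then $w_h=*\ne w'_h$
for some $h$, and $\eta_i$ copies position $h$ to some position of its output. Hence
$\cL'$ is an antichain.

Now let $\gamma$ be a $c$-colouring of $A^{N'}$ that is constant on the fibre of each
member of $S\setminus\{p\}$. Apply Theorem~\ref{thm:HJ} to the colouring
$z\mapsto\gamma(p\,z\,p^m)$ of $(A^d)^{n'}$. This gives an index $i$ such that
\[
	\gamma\bigl(\eta_i(p\,u)\bigr)=\gamma\bigl(p\,\lambda_i(u)\,p^m\bigr)
\]
does not depend on $u\in A^d$. So the colouring $\gamma\circ\eta_i$ of $A^{n+d}$ is
constant on the fibre of~$p$. As $\eta_i$ preserves heads, it is constant on the fibre
of each other member of $S$ as well. Thus some $w\in\cL$ is monochromatic under
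$\gamma\circ\eta_i$, which means that $\eta_i(w)\in\cL'$ is monochromatic
under~$\gamma$.
\end{proof}

\subsection{The partite lemma}

A \emph{strong embedding} of a Steiner system $G$ into a Steiner system $H$ is an
injection $\phi\colon V(G)\to V(H)$ such that the edges of $H$ with at least $t$
vertices in the range of $\phi$ are exactly the sets $\phi[e]$ with $e\in E(G)$. In
other words, it is an isomorphism onto a strongly induced subsystem. Compositions of
strong embeddings are strong.

Fix a Steiner system $F$ with $V(F)=[k]$ and a positive integer $M$. A \emph{picture} is
a Steiner system $P$ together with an arbitrary map $\psi_P\colon V(P)\to[M]$. We call
$\psi_P(v)$ the \emph{class} of the vertex $v$. Let $\cR$ be the set of strictly
increasing maps $[k]\to[M]$. For $\rho\in\cR$, let $\cQ_\rho(P)$ be the set of strong
embeddings $q\colon F\to P$ with $\psi_P\circ q=\rho$.

\begin{lem}[Partite lemma]\label{lem:partite}
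For every picture $P$ and every $\rho\in\cR$ there is a picture $P'$ with the following
property. For each $c$-colouring $\gamma$ of $\cQ_\rho(P')$ there is a class-preserving
strong embedding $\phi\colon P\to P'$ such that $\gamma(\phi\circ q)$ is the same for
all $q\in\cQ_\rho(P)$.
\end{lem}

\begin{proof}
Put $\cQ=\cQ_\rho(P)$. If $\cQ$ is empty, take $P'=P$. Otherwise let $N$ and $\cL$ be
given by Proposition~\ref{prop:anti} for the alphabet $\cQ$. For each $w\in\cL$ we define
a map $\phi_w$ on $V(P)$. If $v$ has class $\rho(i)$ for some $i\in[k]$, then
\[
	\phi_w(v)=(v_1,\dots,v_N)\,,\qquad\text{where}\quad
	v_h=\begin{cases} v & \text{if } w_h=*\,,\\
	q(i) & \text{if } w_h=q\in\cQ\,.\end{cases}
\]
Notice that every $v_h$ has the same class as $v$. For all other $v$ we let $\phi_w(v)$
be a new vertex $(v,w)$, which is private to $w$. Since $w$ contains a star, $\phi_w$ is
injective.

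Let $P'$ be the $r$-graph with vertices $\phi_w(v)$ and edges $\phi_w[e]$, where
$w\in\cL$, $v\in V(P)$, and $e\in E(P)$. Give $\phi_w(v)$ the class of $v$. For a word
$z=z_1\dots z_N\in\cQ^N$, let $\overline z$ denote the map
$i\mapsto(z_1(i),\dots,z_N(i))$ on $[k]$. The definition of $\phi_w$ shows that
\begin{equation}\label{eq:word}
	\phi_w\circ q=\overline{w(q)}
	\qquad\text{for all } w\in\cL \text{ and } q\in\cQ\,.
\end{equation}

\begin{claim}
If an edge of $P'$ has at least $t$ vertices in the range of $\phi_w$, then it is
$\phi_w[e]$ for some $e\in E(P)$.
\end{claim}

\begin{proof}[Proof of the claim]
Let the edge be $\phi_{w'}[e']$. We may assume $w'\ne w$. As $\cL$ is an antichain, there
are positions $h,h'$ and letters $q,q'\in\cQ$ with
\[
	(w_h,w'_h)=(*,q)\qquad\text{and}\qquad (w_{h'},w'_{h'})=(q',*)\,.
\]
Suppose that $\phi_w(v)=\phi_{w'}(v')$. This vertex is not private, so $v$ and $v'$ have
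the same class $\rho(i)$ for some $i\in[k]$. Comparing the coordinates $h$ and $h'$ gives
$v=q(i)$ and $v'=q'(i)$.

Consequently there is a $t$-set $x\subseteq[k]$ such that $q'[x]\subseteq e'$ and the
maps $\phi_w\circ q$ and $\phi_{w'}\circ q'$ agree on $x$. Since $q'$ is strong, we have
$e'=q'[f]$ for an edge $f\supseteq x$ of $F$.

Any two letters of $\cQ$ that agree on $x$ also agree on $f$. Indeed, they send $f$ to
edges of $P$ with $t$ common vertices, hence to the same edge, and both send each
$i\in f$ to the only vertex of class $\rho(i)$ in that edge. By~\eqref{eq:word} we can
apply this in each of the $N$ coordinates, and we find that $\phi_w\circ q$ and
$\phi_{w'}\circ q'$ agree on $f$. So $\phi_{w'}[e']=\phi_w[e]$ for the edge $e=q[f]$.
\end{proof}

By the claim, two edges of $P'$ with $t$ common vertices are images of edges of $P$ under
the same injection $\phi_w$, so they are equal. Thus $P'$ is a Steiner system, and the
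claim says that every $\phi_w$ is a strong embedding.

Finally, let $\gamma$ be a $c$-colouring of $\cQ_\rho(P')$. Give $z\in\cQ^N$ the colour
$\gamma(\overline z)$ if $\overline z\in\cQ_\rho(P')$, and any colour otherwise. Some
$w\in\cL$ is monochromatic, and by~\eqref{eq:word} the embedding $\phi_w$ is as required.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Let $F$ and $G$ be ordered Steiner systems, where $V(F)=[k]$ with its natural order.
Choose $M$ with $M\lra(v_G)^k_c$, and for a picture $P$ put
$\cQ(P)=\bigcup_{\rho\in\cR}\cQ_\rho(P)$. Given a colouring $\gamma$ of $\cQ(P)$, call a
strong embedding $\xi\colon G\to P$ \emph{monochromatic} if $\psi_P\circ\xi$ is strictly
increasing and $\gamma(\xi\circ\theta)$ is the same for all order-preserving strong
embeddings $\theta\colon F\to G$. For $S\subseteq\cR$, call $P$ \emph{$S$-good} if every
$c$-colouring of $\cQ(P)$ that is constant on each $\cQ_\rho(P)$ with $\rho\in S$ admits
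a monochromatic $\xi$.

Let $P_0$ be a disjoint union of copies of $G$, one for each $v_G$-subset
$I\subseteq[M]$, and let $\psi_{P_0}$ map the copy belonging to $I$ increasingly onto
$I$. A colouring that is constant on every $\cQ_\rho(P_0)$ defines a colouring of the
$k$-subsets of $[M]$, where the range of $\rho$ gets any colour if $\cQ_\rho(P_0)$ is
empty. By the choice of $M$, all $k$-subsets of some $I$ have the same colour, and the
embedding of $G$ onto the copy belonging to $I$ is monochromatic. So $P_0$ is
$\cR$-good.

Next, let $P$ be $S$-good, let $\rho\in S$, and take $P'$ from Lemma~\ref{lem:partite}.
Then $P'$ is $(S\setminus\{\rho\})$-good. To see this, let $\gamma$ be a $c$-colouring of
$\cQ(P')$ that is constant on each $\cQ_\sigma(P')$ with $\sigma\in S\setminus\{\rho\}$,
and let $\phi\colon P\to P'$ be the embedding provided by the lemma. As $\phi$ preserves
classes, the colouring $q\mapsto\gamma(\phi\circ q)$ of $\cQ(P)$ is constant on each
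$\cQ_\sigma(P)$ with $\sigma\in S$. It therefore admits a monochromatic $\xi$, and
$\phi\circ\xi$ is monochromatic under $\gamma$.

After $|\cR|$ such steps we reach a $\varnothing$-good picture $H$. Order its vertices so
that $\psi_H$ is nondecreasing. The members of $\cQ(H)$ now preserve the order, so a
$c$-colouring of the copies of $F$ in $H$, in the sense of $\ccS^\str_<(r,t)$, induces a
$c$-colouring of $\cQ(H)$. A monochromatic $\xi$ also preserves the order. Its image is
thus a copy of $G$, and the copies of $F$ in this image are the images of the maps
$\xi\circ\theta$. They all have the same colour, which proves $H\lra(G)^F_c$. \qed

\begin{rem}
The same proof gives the theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN}, in the
form stated in~\cite{EHN}, that all finite ordered structures in a language of relations
and set-valued functions of positive arity form a Ramsey class. Strong embeddings are
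replaced by embeddings, and only the claim needs a substitute.

If two letters $z,z'\in\cQ$ agree on a tuple $\bar a$, then
$z[g(\bar a)]=z'[g(\bar a)]$ for every function $g$ of $F$, and comparing classes shows
that they agree on $g(\bar a)$. So the set on which two letters agree is a substructure
of $F$. For $w\ne w'$ and $q,q'$ as in the claim, \eqref{eq:word} shows that the set $B$
on which $\phi_w\circ q$ and $\phi_{w'}\circ q'$ agree is an intersection of such sets.
The copies of $P$ given by $w$ and $w'$ meet exactly in the image of $B$, which is a
substructure of both. Hence each copy is a substructure of the union $P'$ of all the
copies.
\end{rem}

\section{The remaining three classes}\label{sec:other}

We now prove Theorem~\ref{thm:four}. The arguments of this section are essentially those
of~\cite[Section~3]{BNRR} and are included for completeness. A copy in the sense of
$\ccT$ is called a \emph{$\ccT$-copy}, and a copy in the sense of $\ccS^\str_<(r,t)$ is
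called a \emph{strong ordered copy}.

\subsection{Positive results}

Suppose that (i) and (ii) hold, and let $G\in\ccT$ and $c$ be given. If $\ccT$ is
unordered, order $F$ and $G$ arbitrarily. Take $H$ from Theorem~\ref{thm:main}. Strong
ordered copies are $\ccT$-copies. So for every $c$-colouring of the $\ccT$-copies of $F$
in $H$ there is a strong ordered copy $\widetilde G$ of $G$ whose strong ordered copies
of $F$ all have the same colour. It remains to check that every $\ccT$-copy
$\widetilde F$ of $F$ in $\widetilde G$ is a strong ordered copy.

If $\ccT$ is unordered, then $F$ is homogeneous, so the increasing bijection from $V(F)$
to $V(\widetilde F)$ is an isomorphism. If $\ccT$ is weak, let $e$ be an edge of
$\widetilde G$ with at least $t$ vertices in $\widetilde F$. For $t=r$ it is an edge of
$\widetilde F$, because $\widetilde F$ is induced. Otherwise $F$ is complete, so $t$ of
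these vertices lie in an edge of $\widetilde F$, and that edge must be $e$.

\subsection{Negative results}

For the unordered classes we need the ordering property, which we prove by the
probabilistic method of Ne\v{s}et\v{r}il and R\"odl~\cite{NR78}.

\begin{lem}\label{lem:order}
For every ordered Steiner system $K$ there is a Steiner system $G$ such that every
ordering of $G$ contains a strong ordered copy of $K$.
\end{lem}

\begin{proof}
We may assume $k=v_K\ge 2$. Let $p\ge k$ be a prime. Any two of the $p^2$ subsets
$\{(i,a+ib)\colon i\in[k]\}$ of $[k]\times\mathbb Z_p$, where $a,b\in\mathbb Z_p$, share
at most one element. Map $V(K)$ onto each of them by a uniformly random bijection,
independently, and let $G$ be the union of the resulting images of $K$. Since $t\ge 2$,
this is a Steiner system and all the bijections are strong embeddings. The probability
that for some ordering of $V(G)$ none of them is increasing is at most
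$(kp)!\,(1-1/k!)^{p^2}$, which is less than $1$ for large $p$.
\end{proof}

Suppose that (i) or (ii) fails. We shall find an ordered Steiner system $K$, and a rule
for colouring the induced copies of $F$ in any ordered Steiner system $H$ red and blue,
such that every induced ordered copy of $K$ in $H$ contains $\ccT$-copies of $F$ of both
colours. If $\ccT$ is ordered, this shows that no $H$ satisfies $H\lra(K)^F_2$. If $\ccT$
is unordered, take $G$ from Lemma~\ref{lem:order}, order any given $H$ arbitrarily, and
apply the rule. Every $\ccT$-copy of $G$ in $H$ contains a strong ordered copy of $K$,
and hence $\ccT$-copies of $F$ of both colours. So no $H$ satisfies $H\lra(G)^F_2$.

\subsubsection{Failure of \textup{(i)}}
Here $\ccT$ is unordered and some permutation of $V(F)$ is not an automorphism. Any
ordering of $F$ and its image under this permutation give nonisomorphic ordered systems
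$F'$ and $F''$. Let $K$ be their disjoint union, with $F'$ placed before $F''$. Colour a
copy of $F$ in $H$ red if the order it inherits makes it isomorphic to $F'$, and blue
otherwise. In any induced ordered copy of $K$, the two parts are strongly induced and
have different colours.

\subsubsection{Failure of \textup{(ii)}}
Here $\ccT$ is weak, $t<r$, and some $t$-set $x\subseteq V(F)$ lies in no edge. Order $F$
if it is not ordered already. Extend $F$ by $r-t$ new vertices that form an edge together
with $x$. Placing the new vertices before all old ones gives an ordered Steiner system
$F'$, and placing them after all old ones gives $F''$. In both, $F$ is induced. Again let
$K$ be the disjoint union of $F'$ and $F''$, with $F'$ placed first.

Colour a copy $\widetilde F$ of $F$ in $H$ red if it is isomorphic to $F$ as an ordered
system and the image of $x$ lies in an edge of $H$ whose first vertex precedes all
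vertices of~$\widetilde F$. Colour it blue otherwise. In any induced ordered copy of $K$,
the original $F$ inside $F'$ is red. The original $F$ inside $F''$ is blue, because the
added edge is the only edge of $H$ through the image of $x$, and its first vertex lies in
that image. This completes the proof of Theorem~\ref{thm:four}. \qed

\end{document}
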